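\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
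\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Well-Posedness for a Compressible\\ Two-Fluid System in the Maximal Regularity Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Piasecki and Zatorska on $L_p$--$L_q$ strong solutions for two compressible viscous fluids which share their velocity and pressure. In Lagrangian coordinates, the velocity and the pressure gradient solve a homogeneous linear equation whose coefficients depend on the time integral of the velocity gradient. One contraction then yields both the local solution for large data and the global solution for small data. Exponential decay comes from an energy identity and two classical elliptic estimates. One term of the original decay estimate has to be corrected: the densities converge exponentially, but their gradients tend to zero only if the two initial densities are proportional.
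\end{abstract}

\section{Introduction}

Two fluids with densities $\vr^\pm$ and volume fractions $\alpha^\pm$ fill a domain $\Omega\subset\R^3$ and move with the same velocity $\vu$. Put $R=\alpha^+\vr^+$, $Q=\alpha^-\vr^-$, $\vm=(R,Q)$ and $\vr=R+Q$. The motion is governed by
\begin{equation}\label{S}
\begin{aligned}
&\pt R+\Div(R\vu)=0,\qquad \pt Q+\Div(Q\vu)=0,\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-\CL\vu+\nabla P(\vm)=0,\\
&\vu|_{\partial\Omega}=0,\qquad (\vm,\vu)|_{t=0}=(\vm_0,\vu_0).
\end{aligned}
\end{equation}
Here $\CL=\mu\Delta+\mu'\nabla\Div$ is the divergence of the Newtonian stress with viscosities $\mu>0$ and $\nu$, and $\mu'=\mu+\nu\ge0$.

The algebraic closure requires $(\vr^+)^{\gamma^+}=(\vr^-)^{\gamma^-}=P$, where $\gamma^\pm>1$. Since $\alpha^++\alpha^-=1$, this means
\begin{equation}\label{P}
R\,P^{-1/\gamma^+}+Q\,P^{-1/\gamma^-}=1 .
\end{equation}
For $\vm$ in $\CQ=[0,\infty)^2\setminus\{0\}$, the left side decreases from $\infty$ to $0$ as a function of $P>0$, with negative derivative. So \eqref{P} defines a function $P(\vm)$, which is smooth on $\CQ$, axes included. Differentiating \eqref{P} along a ray gives
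\begin{equation}\label{K}
K(\vm):=R\,\partial_RP+Q\,\partial_QP=\frac{P}{\alpha^+/\gamma^++\alpha^-/\gamma^-}>0 .
\end{equation}
The proofs use only the smoothness of $P$ and the positivity of $K$.

\subsection{Notation}

Throughout the paper
\[
2<p<\infty,\qquad 3<q<\infty,\qquad p'=p/(p-1),
\]
and $\Omega$ is a uniform $C^2$ domain: in a ball of fixed radius around any boundary point it is the region above a graph, and the $C^2$ norms of these graphs are uniformly bounded. Spaces of functions of $x$ are taken over $\Omega$, and $\|\cdot\|_q$ is the norm of $L_q$. Matrices carry the operator norm, and $(\nabla\vv)_{ij}=\partial_jv_i$. Constants may depend on $\Omega,p,q,\mu,\mu',\gamma^\pm$ and on the numbers $\kappa,N$ below.

For velocities we use the spaces
\begin{gather*}
D=\{\vv\in W^2_q:\ \vv|_{\partial\Omega}=0\},\qquad
B=\{\vv\in B^{2-2/p}_{q,p}:\ \vv|_{\partial\Omega}=0\},\\
\V(T)=W^1_p(0,T;L_q)\cap L_p(0,T;D),
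\end{gather*}
where $B^{2-2/p}_{q,p}=(L_q,W^2_q)_{1-1/p,p}$. For densities and coefficients we use the space $W$ with norm $\|a\|_W=\|a\|_\infty+\|\nabla a\|_q$. As $q>3$, we have $W^1_q\subset W$, the elements of $W$ are uniformly H\"older continuous, and
\begin{equation}\label{prod}
\|ab\|_{W^1_q}\le C\|a\|_W\|b\|_{W^1_q}.
\end{equation}
For $\kappa,N>0$ let
\[
\CM=\CM(\kappa,N)=\{\vm\in W:\ R\ge0,\ Q\ge0,\ R+Q\ge\kappa,\ \|\vm\|_W\le N\}.
\]

A \emph{solution} on $(0,T)$ is a pair $(\vm,\vu)$ satisfying \eqref{S} with
\[
\vu\in\V(T),\qquad \vm-\vm_0\in W^1_p(0,T;L_q)\cap L_\infty(0,T;W^1_q).
\]
A global solution is a solution on every finite interval. If $X(t,y)$ is the flow of $\vu$, the Lagrangian unknowns are $\fm=\vm\circ X$ and $\vv=\vu\circ X$. As in \cite{PZ}, we measure them by
\[
\|(\fm,\vv)\|_{\CX(T)}=\|\fm\|_{W^1_p(0,T;W^1_q)}+\|\vv\|_{\V(T)} .
\]

\subsection{Main results}

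The first result is Theorem 1.1 of \cite{PZ}. The condition $2/p+3/q<1$ imposed there is not needed.

\begin{thm}\label{t:local}
Let $\kappa,N>0$. There is a constant $C$ with the following property. For all $L,\delta>0$ there is $T>0$ such that, if
\[
\vm_0\in\CM(\kappa,N),\qquad \vu_0\in B,\qquad \|\nabla\vm_0\|_q+\|\vu_0\|_B\le L,
\]
then \eqref{S} has a unique solution on $(0,T)$, and
\begin{equation}\label{est:loc}
\|(\fm-\vm_0,\vv)\|_{\CX(T)}+\|\vu\|_{\V(T)}\le CL,\qquad \int_0^T\|\nabla\vu\|_\infty\,dt\le\delta .
\end{equation}
If $\Omega$ has finite measure, $\fm-\vm_0$ may be replaced by $\fm$.
\end{thm}

\begin{rmk}
In \cite{PZ} the estimate is displayed for $(R,Q,\vu)$, but it is derived for the Lagrangian unknowns with the initial densities subtracted. We have stated it in that form, and the distinction matters. A density bounded from below is not in $L_q$ if $|\Omega|=\infty$. Also, the Eulerian derivative $\pt(R/\vr)=-\vu\cdot\nabla(R/\vr)$ is in general no better than $L_q$. The conditions $\vm_0\in L_\infty$ and $\mu>0$ are needed in the linear theory of \cite{PZ} as well (see Theorem 3.1 there). The first is automatic if $\Omega$ is bounded.
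\end{rmk}

The second result is Theorem 1.2 of \cite{PZ}, with a correction explained below. For bounded $\Omega$, we call $\vm_*\in W^1_q$ an \emph{equilibrium} if it takes values in $\CQ$ and $P(\vm_*)$ is constant. Every pair of positive constants is an equilibrium, and this is the case considered in \cite{PZ}.

\begin{thm}\label{t:global}
Let $\Omega$ be a bounded $C^2$ domain and let $\vm_*$ be an equilibrium. There are $\ep_0,\beta,C>0$ such that, if $R_0,Q_0\ge0$, $\vu_0\in B$ and
\[
\ep:=\|\vm_0-\vm_*\|_{W^1_q}+\|\vu_0\|_B\le\ep_0,
\]
then \eqref{S} has a unique global solution. Moreover, there is an equilibrium $\fm_\infty$ with $\|\fm_\infty-\vm_*\|_{W^1_q}\le C\ep$ such that
\begin{equation}\label{est:glob}
\begin{gathered}
\|e^{\beta t}(\fm-\fm_\infty,\vv)\|_{\CX(\infty)}+\|e^{\beta t}\vu\|_{\V(\infty)}+\|e^{\beta t}\nabla P(\vm)\|_{L_p(\R_+;L_q)}\le C\ep,\\
\int_0^\infty\|\nabla\vu\|_\infty\,dt\le C\ep .
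\end{gathered}
\end{equation}
\end{thm}

Estimate \eqref{est:glob} contains every term of the decay estimate in \cite{PZ} except one, namely
\begin{equation}\label{false}
\|e^{\beta t}\nabla\vm\|_{L_p(\R_+;L_q)}\le C\ep .
\end{equation}
This bound is false in general. Take a constant $P_*>0$, a nonconstant smooth function $\alpha$ close to a constant in $(0,1)$, and
\[
\vm_0=\big(\alpha P_*^{1/\gamma^+},\,(1-\alpha)P_*^{1/\gamma^-}\big),\qquad \vu_0=0 .
\]
By \eqref{P} the pressure equals $P_*$. Hence the solution is stationary, and $\nabla\vm$ does not decay. The same obstruction affects the linear result \cite[Theorem 4.1]{PZ}, since the homogeneous linearized system conserves $Q_*R-R_*Q$ pointwise. We can say exactly when \eqref{false} is true.

\begin{cor}\label{c:ratio}
In Theorem \ref{t:global} let $\vm_*$ be a pair of positive constants. If $R_0/Q_0$ is constant, then \eqref{false} holds. Otherwise $\liminf_{t\to\infty}\|\nabla\vm(t)\|_q>0$.
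\end{cor}

\subsection{Discussion}

Finite energy weak solutions were constructed by Bresch, Mucha and Zatorska \cite{BMZ} in the Stokes regime, and by Novotn\'y and Pokorn\'y \cite{NP} for the full system. Li, Sun and Zatorska \cite{LSZ} described the large time behaviour in one dimension. Recently, weak--strong uniqueness was proved in \cite{LLPZ}. Vasseur and Zatorska \cite{VZ} showed that measurable equilibria are stable on finite time intervals in the class of weak solutions; they also use the closure in the form \eqref{P}.

Theorem \ref{t:local}, and global existence near constant states, are due to Piasecki and Zatorska \cite{PZ}. Their method has since been adapted to a Baer--Nunziato system \cite{CPZ}, and we know of no other proof of their theorems. They linearize in $(R,Q,\vu)$ and obtain maximal regularity from $\mathcal R$-bounds for the resolvent, following Enomoto and Shibata \cite{ES}. For linear decay they refer to an earlier proof for the compressible Stokes system. The nonlinear terms are then expanded and estimated separately for each theorem, and the global solution is obtained by continuation.

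Several of our ideas are borrowed. Danchin \cite{D} integrated the Lagrangian continuity equation explicitly and reduced the local theory for one fluid to the Lam\'e system. For the liquid--gas model, a purely transported variable was separated off by Hao and Li \cite{HL}. The pressure serves as an unknown for that model in work of Zhang and Zhu \cite{ZZ} and, for bounded domains in an $H^2$ setting, of Wu and Zhang \cite{WZ}. Our Lemma \ref{l:spec} is a short version of the resolvent analysis for one fluid in \cite{ES} and in Danchin and Tolksdorf \cite{DT}, where a Lam\'e operator with a complex coefficient also appears. The contraction is the usual one for quasilinear equations \cite{CL}.

The simplification comes from taking the velocity and the \emph{gradient} of the pressure as unknowns. Equation \eqref{E} for this pair has no source term and does not see the limiting pressure. Its coefficients are smooth functions of the data and of $\int_0^t\nabla\vv\,ds$. Consequently one Lipschitz bound (Lemma \ref{l:lip}) replaces all the nonlinear estimates, and one fixed point (Proposition \ref{p:fix}) proves both theorems, with no continuation argument. For decay it suffices to exclude approximate eigenvalues. No result on compressible flow is quoted. We use only the general facts on parabolic systems, the stationary Stokes problem and analytic semigroups that are stated in the Appendix.

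\section{Lagrangian coordinates}

All coefficients will be handled by the following observation. Let $\CZ$ be the set of pairs $z=(\vm,\vk)$, where $\vm\in\CM$ and $\vk$ is a $3\times3$ matrix field with $\|\vk\|_W\le1/2$.

\begin{lem}\label{l:comp}
If $\phi$ is smooth on $\CQ\times\{|\vk|\le1/2\}$, then $z\mapsto\phi(z)$ is a bounded Lipschitz map from $\CZ$ to $W$.
\end{lem}

\begin{proof}
All $z\in\CZ$ take values in one compact convex set, on which $\phi$ and $\phi'$ are bounded and Lipschitz. The norms $\|\nabla z\|_q$ are bounded too. It remains to write $\nabla\phi(z)=\phi'(z)\nabla z$ and
\[
\nabla\big(\phi(z)-\phi(\tilde z)\big)=\phi'(z)\nabla(z-\tilde z)+\big(\phi'(z)-\phi'(\tilde z)\big)\nabla\tilde z. \qedhere
\]
\end{proof}

For such $\vk$ put
\begin{gather*}
J=\det(I+\vk),\qquad \nabla_\vk=(I+\vk)^{-\top}\nabla,\qquad \Div_\vk\vv=\nabla_\vk\cdot\vv,\\
\CL_\vk\vv=\mu(\nabla_\vk\cdot\nabla_\vk)\vv+\mu'\nabla_\vk\Div_\vk\vv .
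\end{gather*}
Lemma \ref{l:comp} applies to $J^{\pm1}$, $(I+\vk)^{-1}$, $1/\vr$, $\vm/J$, $P(\vm/J)$ and $K(\vm/J)$. Given $\vv\in\V(T)$, define
\[
X(t,y)=y+\int_0^t\vv(s,y)\,ds,\qquad \vk=\vk_\vv(t)=\int_0^t\nabla\vv\,ds .
\]
We shall work under the condition
\begin{equation}\label{small}
\int_0^T\|\nabla\vv\|_W\,dt\le\frac12 .
\end{equation}

\begin{lem}\label{l:flow}
Let $T<\infty$.

{\rm(i)} If $\vv\in\V(T)$ satisfies \eqref{small}, then $X(t,\cdot)$ is a bi-Lipschitz map of $\Omega$ onto itself. The field $\vu$ defined by $\vu\circ X=\vv$ belongs to $\V(T)$, and for almost every $t$
\begin{equation}\label{uv}
\begin{gathered}
\|\nabla\vu\|_\infty\le2\|\nabla\vv\|_\infty,\qquad \|\vu\|_{W^2_q}\le C\|\vv\|_{W^2_q},\\
\|\pt\vu\|_q\le C\big(\|\pt\vv\|_q+\|\vv\|_q\|\nabla\vv\|_\infty\big).
\end{gathered}
\end{equation}

{\rm(ii)} Every $\vu\in\V(T)$ arises in this way on a sufficiently short interval $(0,T')$.
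\end{lem}

\begin{proof}
(i) Extended by zero, $\vv(t,\cdot)$ is Lipschitz on $\R^3$ with constant $\|\nabla\vv(t)\|_\infty$. So $X(t,\cdot)$ differs from the identity by a $\frac12$-Lipschitz map, and is a bi-Lipschitz bijection of $\R^3$. It fixes every point outside $\Omega$, hence it maps $\Omega$ onto $\Omega$. Since $\V(T)\subset C([0,T];B)$ and $B\subset L_\infty$, the map $(t,y)\mapsto(t,X)$ is bi-Lipschitz as well. The chain rule for Sobolev functions therefore gives
\begin{equation}\label{chain}
(\nabla f)\circ X=\nabla_\vk(f\circ X),\qquad (\pt f+\vu\cdot\nabla f)\circ X=\pt(f\circ X).
\end{equation}
Now \eqref{uv} follows from $|(I+\vk)^{-1}|\le2$, Lemma \ref{l:comp} and \eqref{prod}.

(ii) Let $X$ be the flow of an extension of $\vu$ in $L_p(0,T;W^2_q(\R^3))$. The maps $X(t,\cdot)$ are uniformly bi-Lipschitz. They fix $\partial\Omega$ pointwise, so by uniqueness of trajectories they preserve $\Omega$. Differentiating $\pt X=\vu\circ X$ twice gives, with norms over $\R^3$,
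\[
\|\nabla^2X(t)\|_q\le C\int_0^t\big(\|\nabla^2\vu\|_q+\|\nabla\vu\|_\infty\|\nabla^2X\|_q\big)\,ds .
\]
Gronwall's lemma, applied first to mollifications of $\vu$, shows that $\nabla^2X\in L_\infty(0,T;L_q)$. As $\vu$ is bounded on $(0,T)\times\Omega$, the chain rule gives $\vv=\vu\circ X\in\V(T)$. Condition \eqref{small} then holds on a short interval.
\end{proof}

Let $\CG$ be the closed subspace of $L_q$ consisting of gradients, and put
\[
Y_0=\CG\times L_q,\qquad Y_1=\CG\times D,\qquad \E(T)=W^1_p(0,T;Y_0)\cap L_p(0,T;Y_1).
\]
For $(\vm,\vk)\in\CZ$ define a linear operator $\CA(\vm,\vk):Y_1\to Y_0$ by
\[
\CA(\vm,\vk)\begin{pmatrix}\vG\\ \vv\end{pmatrix}=
\begin{pmatrix}\nabla\big(K(\vm/J)\Div_\vk\vv\big)\\[3pt]
\vr^{-1}J\,\big((I+\vk)^{-\top}\vG-\CL_\vk\vv\big)\end{pmatrix}.
\]
The problem to be solved for $U=(\vG,\vv)$ is
\begin{equation}\label{E}
\pt U+\CA(\vm_0,\vk_\vv)\,U=0,\qquad U(0)=U_0:=(\nabla P(\vm_0),\vu_0).
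\end{equation}

\begin{prop}\label{p:equiv}
Let $\vm_0\in\CM$, and let $\vu,\vv$ be related as in Lemma \ref{l:flow}{\rm(i)}. Then $(\vm,\vu)$ is a solution of \eqref{S} if and only if $\fm=\vm_0/J$ and there is $\vG$ such that $U=(\vG,\vv)\in\E(T)$ solves \eqref{E}. In that case
\begin{equation}\label{mt}
\vG=\nabla P(\fm),\qquad \|\pt\fm\|_{W^1_q}\le C\|\vv\|_{W^2_q}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{chain}, the continuity equations read $\pt\fm=-\fm\Div_\vk\vv$. Since $\pt J=J\Div_\vk\vv$, they and their initial conditions are equivalent to $\fm=\vm_0/J$. This function is bounded in $W$ by Lemma \ref{l:comp}, so \eqref{prod} gives the bound in \eqref{mt}. It also follows that $\vm$ is bounded in $W$ and that $\pt\vm=-\vu\cdot\nabla\vm-\vm\Div\vu\in L_p(0,T;L_q)$. Thus $\vm$ has the regularity required of a solution.

By \eqref{K} we have $\pt P(\fm)=-K(\fm)\Div_\vk\vv$. Hence the first row of \eqref{E}, with its initial condition, says exactly that $\vG=\nabla P(\fm)$. Finally, given the continuity equations, the momentum equation is equivalent to $\vr(\pt\vu+\vu\cdot\nabla\vu)-\CL\vu+\nabla P=0$. Composing with $X$ and dividing by $\vr\circ X=\vr_0/J$ gives the second row of \eqref{E}.
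\end{proof}

\section{Local well-posedness}

\subsection{Linearization and maximal regularity}

For $\vm_*\in\CM$ put $\CA_*=\CA(\vm_*,0)$, $K_*=K(\vm_*)$ and $\vr_*=R_*+Q_*$. Written out, the equation $\pt U+\CA_*U=F$ is
\begin{equation}\label{lin}
\pt\vG+\nabla(K_*\Div\vv)=F_1,\qquad \pt\vv-\vr_*^{-1}\CL\vv=F_2-\vr_*^{-1}\vG .
\end{equation}
For $0<T\le\infty$ and $\beta\ge0$ let $\|U\|_{T,\beta}=\|e^{\beta t}U\|_{\E(T)}$. We write $\|U_0\|$ for the norm in $\CG\times B$. Given $M\ge1$, we say that $\CA_*$ has the property $\mathrm{MR}(T,\beta,M)$ if, whenever the right side of \eqref{MR} is finite, \eqref{lin} has a unique solution with $U(0)=U_0$ and
\begin{equation}\label{MR}
\|U\|_{T,\beta}\le M\big(\|U_0\|+\|e^{\beta t}F\|_{L_p(0,T;Y_0)}\big).
\end{equation}

\begin{lem}\label{l:mr}
There are $T_0\in(0,1]$ and $M$ such that $\CA_*$ has the property $\mathrm{MR}(T,0,M)$ for all $\vm_*\in\CM$ and $T\le T_0$.
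\end{lem}

\begin{proof}
Let $T\le1$. On the right side of \eqref{lin} replace $\vG$ by a given $\tilde\vG\in L_p(0,T;\CG)$. Then Theorem \ref{t:par}(ii) determines $\vv$, and integration in time determines $\vG$. By \eqref{prod},
\begin{gather*}
\|U\|_{T,0}\le C\big(\|U_0\|+\|F\|_{L_p(0,T;Y_0)}+\|\tilde\vG\|_{L_p(0,T;L_q)}\big),\\
\|\vG\|_{L_p(0,T;L_q)}\le\|U_0\|+T\|U\|_{T,0}.
\end{gather*}
The constant $C$ is uniform because the functions $1/\vr_*$ have common upper and lower bounds and a common modulus of continuity. If $CT\le1/2$, the affine map $\tilde\vG\mapsto\vG$ is a contraction. Its fixed point gives the solution and \eqref{MR}.
\end{proof}

\subsection{Estimate of the coefficients}

The next lemma is the only nonlinear estimate needed for the fixed point.

\begin{lem}\label{l:lip}
There is $C_1\ge1$ such that, for all $z,\tilde z\in\CZ$,
\[
\|\CA(z)-\CA(\tilde z)\|_{Y_1\to Y_0}\le C_1\|z-\tilde z\|_W .
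\]
\end{lem}

\begin{proof}
Each component of $\CA(z)U$ is a finite sum of terms $\phi(z)\,\partial_i\big(\psi(z)\,\partial_jv_l\big)$ and $\phi(z)G_i$, with $\phi,\psi$ as in Lemma \ref{l:comp}. By \eqref{prod},
\[
\|a\,\partial_i(b\,\partial_jv_l)\|_q\le C\|a\|_W\|b\|_W\|\vv\|_{W^2_q},\qquad \|aG_i\|_q\le\|a\|_W\|\vG\|_q .
\]
The claim follows from these bilinear and linear bounds and Lemma \ref{l:comp}.
\end{proof}

\subsection{Contraction argument}

Let $\tau=\|e^{-\beta t}\|_{L_{p'}(0,T)}$. By H\"older's inequality and the embedding $W^1_q\subset W$,
\begin{equation}\label{kest}
\sup_{t<T}\|\vk_\vv(t)\|_W\le\int_0^T\|\nabla\vv\|_W\,dt\le C_0\,\tau\,\|U\|_{T,\beta}.
\end{equation}

\begin{prop}\label{p:fix}
Let $\vm_0,\vm_*\in\CM$ and $\vu_0\in B$, and let $\CA_*$ have the property $\mathrm{MR}(T,\beta,M)$. Suppose that $r\ge2M\|U_0\|$ and
\begin{equation}\label{theta}
\theta:=\|\vm_0-\vm_*\|_W+C_0\tau r\le\frac1{4MC_1}.
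\end{equation}
Then \eqref{E} has exactly one solution with $\|U\|_{T,\beta}\le r$. It satisfies $\int_0^T\|\nabla\vv\|_W\,dt\le\theta$, and in particular \eqref{small}.
\end{prop}

\begin{proof}
For $U$ in the closed ball $\|U\|_{T,\beta}\le r$, let $\Phi(U)$ be the solution of the linear problem \eqref{lin} with initial value $U_0$ and right side
\[
F(U)=\big(\CA_*-\CA(\vm_0,\vk_\vv)\big)U .
\]
The fixed points of $\Phi$ are exactly the solutions of \eqref{E} in the ball. By \eqref{kest} and Lemma \ref{l:lip}, the operator in brackets has norm at most $C_1\theta$ at every time. Therefore
\[
\|\Phi(U)\|_{T,\beta}\le \frac r2+MC_1\theta r\le r .
\]
Next,
\[
F(U)-F(\tilde U)=\big(\CA_*-\CA(\vm_0,\vk_\vv)\big)(U-\tilde U)+\big(\CA(\vm_0,\vk_{\tilde\vv})-\CA(\vm_0,\vk_\vv)\big)\tilde U .
\]
Since $\vk_\vv$ is linear in $\vv$, the same two estimates give
\[
\|\Phi(U)-\Phi(\tilde U)\|_{T,\beta}\le MC_1(\theta+C_0\tau r)\|U-\tilde U\|_{T,\beta}\le\tfrac12\|U-\tilde U\|_{T,\beta}.
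\]
So $\Phi$ is a contraction of the ball. The last assertion is \eqref{kest}.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}

\emph{Existence.} We have $\|U_0\|\le C_2L$, because $|\nabla P(\vm_0)|\le C|\nabla\vm_0|$. Take $T_0$ and $M$ from Lemma \ref{l:mr}, and choose
\[
\vm_*=\vm_0,\qquad \beta=0,\qquad r=2MC_2L .
\]
Then $\theta=C_0T^{1/p'}r$. For small $T\le T_0$, condition \eqref{theta} holds and $\theta\le\delta/2$. Propositions \ref{p:fix} and \ref{p:equiv} now give a solution of \eqref{S}. By \eqref{mt} and \eqref{uv},
\[
\|(\fm-\vm_0,\vv)\|_{\CX(T)}\le CL,\qquad \int_0^T\|\nabla\vu\|_\infty\,dt\le\delta .
\]

To bound $\vu$ in $\V(T)$, only the last term of \eqref{uv} needs comment. We have $\sup_t\|\vv\|_q\le CL$, and $\|\nabla\vv\|_\infty\le C\|\vv\|_q^{\sigma}\|\vv\|_{W^2_q}^{1-\sigma}$ with $\sigma=\frac12(1-\frac3q)>0$. So the norm of that term in $L_p(0,T)$ is at most $CT^{\sigma/p}L^2$, which is at most $L$ for small $T$. Likewise, if $|\Omega|<\infty$, then $\|\vm_0\|_{W^1_p(0,T;W^1_q)}=T^{1/p}\|\vm_0\|_{W^1_q}\le L$ for small $T$.

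\emph{Uniqueness.} Suppose that another solution agrees with ours on $[0,t_0]$, where $0\le t_0<T$ is maximal. Take $t_0$ as the initial time. The common data lie in $\CM(\kappa',N')\times B$ for some $\kappa',N'$, since our solution satisfies $\fm=\vm_0/J$. By Lemma \ref{l:flow}(ii) and Proposition \ref{p:equiv}, both solutions give solutions of \eqref{E} on a short interval. Choose $r$ larger than both of their norms and than $2M\|U_0\|$. Then shorten the interval until \eqref{theta} holds, with $\vm_*$ equal to the new initial density and $\beta=0$. By Proposition \ref{p:fix} the two solutions coincide on this interval. This contradicts the maximality of $t_0$. \qed

\section{Global well-posedness}

From now on $\Omega$ is bounded.

\subsection{Exponential decay}

\begin{lem}\label{l:spec}
For every $\vm_*\in\CM$ there are $\beta>0$ and $M$ such that $\CA_*$ has the property $\mathrm{MR}(\infty,\beta,M)$.
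\end{lem}

\begin{proof}
We complexify the spaces. By Theorem \ref{t:par}(i), the graph norm of $\CA_*$ is equivalent to the norm of $Y_1$, so $\CA_*$ is closed in $Y_0$. In view of Lemma \ref{l:mr} and Theorem \ref{t:dore}, it suffices to show that $\lambda+\CA_*$ is invertible whenever $\Re\lambda\ge0$.

This is true for large positive $\lambda$, because $-\CA_*$ generates a semigroup. If it failed somewhere, the closed right half-plane, being connected, would contain a boundary point $\lambda$ of the spectrum of $-\CA_*$. The resolvent is unbounded near such a point. Hence there would be $U_n=(\nabla\pi_n,\vv_n)$ with
\[
\|U_n\|_{Y_1}=1,\qquad (\lambda+\CA_*)U_n=:(\nabla g_n,\ \vr_*^{-1}\vf_n)\to0\quad\text{in }Y_0 .
\]
Normalize the potentials by $\int_\Omega\pi_n/K_*=\int_\Omega g_n/K_*=0$. By Poincar\'e's inequality, $\pi_n$ is bounded and $g_n\to0$ in $W^1_q$. The equations become
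\begin{equation}\label{res}
\lambda\pi_n+K_*\Div\vv_n=g_n,\qquad \lambda\vr_*\vv_n-\CL\vv_n+\nabla\pi_n=\vf_n .
\end{equation}
No additive constant appears in the first one, as we see on dividing by $K_*$ and integrating.

Multiply the first equation by $\bar\pi_n/K_*$ and the second by $\bar\vv_n$, integrate, add, and take real parts. The coupling terms cancel, and we get
\[
\Re\lambda\int_\Omega\Big(\frac{|\pi_n|^2}{K_*}+\vr_*|\vv_n|^2\Big)+\mu\sum_j\|\partial_j\vv_n\|_2^2+\mu'\|\Div\vv_n\|_2^2
=\Re\int_\Omega\Big(\frac{g_n\bar\pi_n}{K_*}+\vf_n\cdot\bar\vv_n\Big)\to0 .
\]
Thus $\vv_n\to0$ in $W^1_2$. The sequence is bounded in $W^2_q$, which embeds compactly in $W^1_\infty$. Hence $\vv_n\to0$ in $W^1_\infty$.

If $\lambda\ne0$, we eliminate $\pi_n$ from \eqref{res}:
\[
\mu\Delta\vv_n+\Big(\mu'+\frac{K_*}{\lambda}\Big)\nabla\Div\vv_n
=\lambda\vr_*\vv_n-\vf_n+\frac{\nabla g_n-(\Div\vv_n)\nabla K_*}{\lambda}\to0\quad\text{in }L_q .
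\]
Since $\Re(\mu'+K_*/\lambda)\ge0$, Theorem \ref{t:par}(i) gives $\vv_n\to0$ in $W^2_q$.

If $\lambda=0$, then \eqref{res} is a Stokes problem with vanishing data:
\[
\Div\vv_n=g_n/K_*\to0\ \text{ in }W^1_q,\qquad -\mu\Delta\vv_n+\nabla\pi_n=\vf_n+\mu'\nabla\Div\vv_n\to0\ \text{ in }L_q .
\]
Theorem \ref{t:stokes} again gives $\vv_n\to0$ in $W^2_q$.

In both cases the second equation in \eqref{res} yields $\nabla\pi_n\to0$ in $L_q$. This contradicts $\|U_n\|_{Y_1}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:global}}

By \eqref{P}, $\vr_*$ is bounded away from zero. Choose $\kappa,N$ so that $\CM$ contains $\vm_*$ and every nonnegative $\vm_0$ sufficiently close to it in $W^1_q$. Since $\nabla P(\vm_*)=0$, Lemma \ref{l:comp} gives $\|U_0\|\le C_3\ep$. Take $\beta$ and $M$ from Lemma \ref{l:spec}, and choose
\[
T=\infty,\qquad r=2MC_3\ep .
\]
Now $\tau=(\beta p')^{-1/p'}$ is finite, so $\theta\le C\ep$, and \eqref{theta} holds if $\ep_0$ is small. Propositions \ref{p:fix} and \ref{p:equiv} give a global solution with
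\[
\|U\|_{\infty,\beta}+\int_0^\infty\|\nabla\vv\|_W\,dt\le C\ep .
\]
It is unique by the argument given for Theorem \ref{t:local}. We also have $\sup_t\|\vv\|_q\le C\ep$. The bounds for $\vv$, $\vu$ and $\nabla P(\vm)$ in \eqref{est:glob} thus follow from \eqref{uv}, \eqref{chain} and \eqref{mt}.

By \eqref{mt} again, $\|e^{\beta t}\pt\fm\|_{L_p(\R_+;W^1_q)}\le C\ep$. Hence $\fm(t)$ converges in $W^1_q$ to a limit $\fm_\infty$ with $\|\fm_\infty-\vm_0\|_{W^1_q}\le C\ep$. Moreover,
\[
e^{\beta t}\|\fm(t)-\fm_\infty\|_{W^1_q}\le\int_t^\infty e^{-\beta(s-t)}\,\|e^{\beta s}\partial_s\fm\|_{W^1_q}\,ds ,
\]
and Young's inequality completes \eqref{est:glob}. Finally, $\vG(t)=\nabla P(\fm(t))$ converges to $\nabla P(\fm_\infty)$ in $L_q$, while $\vG\in L_p(\R_+;L_q)$. So $P(\fm_\infty)$ is constant. \qed

\begin{proof}[Proof of Corollary \ref{c:ratio}]
Since $\fm=\vm_0/J$, the two components of $\fm_\infty$ have ratio $R_0/Q_0$. Also, $\|\nabla\vm(t)\|_q$ and $\|\nabla\fm(t)\|_q$ are comparable uniformly in $t$, by \eqref{chain}. If the ratio is not constant, then $\|\nabla\fm(t)\|_q\to\|\nabla\fm_\infty\|_q>0$. If it is constant, then $\fm_\infty$ takes values in a single ray, along which $P$ is strictly increasing by \eqref{K}. As $P(\fm_\infty)$ is constant, so is $\fm_\infty$, and \eqref{false} follows from \eqref{est:glob}.
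\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{thm}{0}
\section*{Appendix}

We state the three classical results used above. The first is due to Dore \cite{Dore}; see also \cite[Section 17.2]{HNVW}. Let $\CA$ be a closed operator in a Banach space $Y_0$, with dense domain $Y_1$. It has \emph{maximal $L_s$-regularity} on $(0,T)$ if, for every $F\in L_s(0,T;Y_0)$, the problem $\pt U+\CA U=F$, $U(0)=0$ has a unique solution in $W^1_s(0,T;Y_0)\cap L_s(0,T;Y_1)$. By the trace method, initial values in $(Y_0,Y_1)_{1-1/s,s}$ are then admissible as well.

\begin{thm}\label{t:dore}
Suppose that $\CA$ has maximal $L_s$-regularity on a finite interval for some $s\in(1,\infty)$. Then:

{\rm(i)} $-\CA$ generates an analytic semigroup.

{\rm(ii)} $\CA$ has maximal regularity for every exponent in $(1,\infty)$ and every finite interval, with constants controlled by the original one.

{\rm(iii)} If $\lambda+\CA$ is invertible for all $\Re\lambda\ge0$, then $\CA-\beta$ has maximal regularity on $(0,\infty)$ for some $\beta>0$.
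\end{thm}

Part (iii) combines Dore's theorem for exponentially stable semigroups with the equality of the spectral and growth bounds of an analytic semigroup. In Lemma \ref{l:spec} it is applied to $e^{\beta t}U$.

\begin{thm}\label{t:par}
Let $a,b:\Omega\to\mathbb C$ be bounded and uniformly continuous, with $\Re a\ge c>0$ and $\Re b\ge0$. Put $\Lambda=a\Delta+b\nabla\Div$.

{\rm(i)} For $\vv\in D$ we have $\|\vv\|_{W^2_q}\le C(\|\Lambda\vv\|_q+\|\vv\|_q)$.

{\rm(ii)} For $T\le1$, $\vf\in L_p(0,T;L_q)$ and $\vv_0\in B$, the problem $\pt\vv-\Lambda\vv=\vf$, $\vv(0)=\vv_0$ has a unique solution in $\V(T)$, and
\[
\|\vv\|_{\V(T)}\le C\big(\|\vv_0\|_B+\|\vf\|_{L_p(0,T;L_q)}\big).
\]
The constant $C$ depends only on $\Omega,p,q,c$ and on the bounds and moduli of continuity of $a$ and $b$.
\end{thm}

The operator $\Lambda$ satisfies the Legendre--Hadamard condition. So (i), and (ii) for $p=q$ and $\vv_0=0$, are special cases of the theory of general elliptic and parabolic systems; see Dong and Kim \cite[Theorems 2.11 and 2.13, Remark 2.4]{DK}. The headings of those theorems mention bounded domains, but their hypotheses and constants involve only uniform bounds on the boundary charts. For unbounded $\Omega$ one localizes the whole-space and half-space results \cite[Theorems 2.3 and 2.6]{DK} in the usual way, with a partition of unity of bounded overlap. Other values of $p$ are covered by Theorem \ref{t:dore}(ii). Extending $\vf$ by zero makes $C$ independent of $T\le1$.

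Initial values are covered by Grisvard's identity $B=(L_q,D)_{1-1/p,p}$ \cite{G}. It is usually stated for bounded domains, so we check the nontrivial inclusion. Let $\vv\in B$, and write $\vv=\vv_1+\vv_2$ with $\vv_j\in W^j_q$. For large $\lambda$ let $\vw\in D$ solve $(\lambda-\Delta)\vw=\lambda\vv$. Then $\vv-\vw$ vanishes on $\partial\Omega$, and
\[
(\lambda-\Delta)(\vv-\vw)=-\Div\nabla\vv_1-\Delta\vv_2,\qquad \Delta\vw=\lambda(\vw-\vv).
\]
The resolvent estimate in divergence form \cite[Theorem 2.12]{DK} and (i) give
\[
\|\vv-\vw\|_q+\lambda^{-1}\|\vw\|_{W^2_q}\le C\lambda^{-1/2}\big(\|\vv_1\|_{W^1_q}+\lambda^{-1/2}\|\vv_2\|_{W^2_q}\big).
\]
By reiteration, $B^{2-2/p}_{q,p}=(W^1_q,W^2_q)_{1-2/p,p}$. The last inequality compares the two $K$-functionals and yields $\|\vv\|_{(L_q,D)_{1-1/p,p}}\le C\|\vv\|_B$.

The third result is Cattabriga's estimate \cite{Cat}; see also \cite[Theorem 1.2]{FS}.

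\begin{thm}\label{t:stokes}
If $\Omega$ is a bounded $C^2$ domain, $\vv\in D$ and $\pi\in W^1_q$, then
\[
\|\vv\|_{W^2_q}\le C\big(\|\mu\Delta\vv-\nabla\pi\|_q+\|\Div\vv\|_{W^1_q}\big).
\]
\end{thm}

\end{document}
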